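\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[The $A_2$ theorem in several parameters]{Failure of the $A_2$ theorem for the multiple Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the linear $A_2$ bound for singular integrals fails by a power as soon as there are two parameters. The norm of the double Hilbert transform on $L^2(w)$ can be as large as $[w]_{A_2}^{5/4}$, where the constant is taken over rectangles. In $d$ parameters we obtain the exponent $\frac32-\frac1{2d}$. The one-parameter estimates of strong and of weak type fail for every $1<p<\infty$.
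\end{abstract}

\maketitle

\section{Introduction and main results}

The dependence of weighted operator norms on the Muckenhoupt constant is well understood in the one-parameter theory. Buckley \cite{Buc} found the sharp power for the maximal function. Petermichl \cite{Pet07} proved that the norm of the Hilbert transform on $L^p(\R,w\,dx)$ is at most
\begin{equation}\label{eq:one}
C[w]_{A_p}^{\max\{1,\frac1{p-1}\}},\qquad 1<p<\infty,
\end{equation}
and Hyt\"onen \cite{Hyt12} extended this to all Calder\'on--Zygmund operators. The case $p=2$ is known as the $A_2$ theorem. For the weak type the bound is linear for every $p$ \cite{HLM}. These results have been refined to mixed $A_p$--$A_\infty$ bounds \cite{HP,HPR,HLa}, which Paternostro and Rela \cite{PR} obtained for the maximal function on locally compact abelian groups.

The aim of this paper is to decide whether \eqref{eq:one} holds for the basic multiparameter singular integral, the multiple Hilbert transform. The answer is negative for every $p$ and every number of parameters $d\ge2$. We begin with the setting and with what is known about it.

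\subsection{Muckenhoupt weights and the multiple Hilbert transform}

Fix $d\ge2$. A \emph{rectangle} is a product of $d$ bounded intervals, and $\av{f}{R}$ is the average of $f$ over $R$. The strong maximal function is $Mf(x)=\sup_{R\ni x}\av{|f|}{R}$. The multiple Hilbert transform is
\[
H=H_1\cdots H_d,\qquad \widehat{Hf}(\xi)=\prod_{j=1}^d(-i\sgn\xi_j)\,\widehat f(\xi).
\]
For a weight $w$ with dual weight $\sigma=w^{1-p'}$, the $A_p$ constant and the Fujii--Wilson constant are
\[
[w]_{A_p}=\sup_R\av{w}{R}\av{\sigma}{R}^{p-1},\qquad
[w]_{A_\infty}=\sup_R\frac1{w(R)}\int_RM(w\chi_R),
\]
with both suprema over rectangles. Jensen's inequality gives $\av{w}{R}\le[w]_{A_p}\av{w^{1/2}}{R}^2$. Since $M$ is bounded on $L^2$, it follows that
\begin{equation}\label{eq:FW}
[w]_{A_\infty}\le C[w]_{A_p},\qquad
[\sigma]_{A_\infty}\le C[\sigma]_{A_{p'}}=C[w]_{A_p}^{\frac1{p-1}}.
\end{equation}

The qualitative weighted theory of product singular integrals goes back to R.~Fefferman and Stein \cite{FS}. Applying \eqref{eq:one} in each variable gives $\|H\|_{L^2(w)}\le C[w]_{A_2}^d$. For tensor products of one-dimensional weights, the norms and the $A_2$ constants both multiply, so these weights give only the linear lower bound.

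The usual way to close such a gap, sparse domination, is not available for rectangles \cite{BCOR}; see \cite{BP} for a substitute which yields larger powers for general bi-parameter operators. There has been recent progress on $M$. Lerner \cite{Ler26} found weights in the plane with
\[
\|M\|_{L^2(w)}\ge c[w]_{A_2}\sqrt{\log[w]_{A_2}},
\]
and Ombrosi and Rey \cite{OR} improved the upper bounds. Lerner's example is the closest earlier result. As far as we know, no example was available, for $M$ or for $H$, that excluded the bound $C_\varepsilon[w]_{A_2}^{1+\varepsilon}$.

\subsection{Our contribution}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $1<p<\infty$. There is $c=c(d,p)>0$ with the following property. For every sufficiently large $Q$ there are positive, continuous, periodic weights $w_1,w_2$ on $\R^d$, with $[w_1]_{A_p}\le Q$ and $[w_2]_{A_p}\le Q$, such that
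\begin{align}
\|H\|_{L^p(w_1)}&\ge c\,Q^{\frac1{p-1}+\frac{d-1}{dp'}},\label{eq:strong}\\
\|H\|_{L^p(w_2)\to L^{p,\infty}(w_2)}&\ge c\,Q^{1+\frac{d-1}{dp(p-1)}}.\label{eq:weak}
\end{align}
In particular, an estimate $\|H\|_{L^2(w)\to L^{2,\infty}(w)}\le C[w]_{A_2}^\alpha$ requires $\alpha\ge\frac32-\frac1{2d}$.
\end{theorem}

The first exponent exceeds $\frac1{p-1}$ and the second exceeds $1$, so \eqref{eq:one} fails for every $p$. We do not determine the optimal exponent. For the double Hilbert transform on $L^2(w)$ it now lies between $\frac54$ and $2$. As $d\to\infty$, our $L^2$ exponent tends to $\frac32$, which is the sharp exponent for matrix weights \cite{DPTV}.

The proof can be compared with the approach to Buckley's theorem in \cite{HPR}, in the form given in \cite{PR}, where one works on a group with only a family of base sets. There, the Fujii--Wilson integral of the local maximal function limits the number of Calder\'on--Zygmund generations over which the mass of a weight can persist. This is the content of the sharp reverse H\"older inequality, and it produces the factor $[\sigma]_{A_\infty}^{1/p}$ in the mixed bound. Our construction has two parts, one for $w$ and one for $\sigma$.

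For $w$, we start from a bump of width $e^{-N}$. Its Fujii--Wilson integral is about $Q=N^d$ times its mass. Adding $1/Q$ times its maximal function therefore keeps the mass comparable, and it gives a weight with constant of order $Q$. The bump lies in about $N^{d-1}$ essentially different rectangles of one volume. Unlike $M$, the operator $H$ adds up their contributions.

Since the volumes are equal, the dual weight can be taken constant outside these rectangles, and the configuration can be reproduced there. We repeat it until $\sigma$ has doubled about $Q^{1/(p-1)}$ times, which is what \eqref{eq:FW} allows. The two gains multiply, and the right side of \eqref{eq:strong} arises as
\[
Q^{1/p}\cdot\big(Q^{\frac1{p-1}}\big)^{1/p}\cdot\big(N^{d-1}\big)^{1/p'}.
\]

The repetitions are placed on separate factors of a compact group. We return to $\R^d$ by a multiparameter version of Bourgain's lacunary substitution \cite{Bou}. Nazarov's remodeling plays a similar role for one-parameter weights; see \cite{KT}. Families of rectangles of equal volume are classical in differentiation theory, and a hyperbolic family also drives the example in \cite{Ler26}. Adding a small multiple of the maximal function is the first step of Rubio de Francia's algorithm.

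By \eqref{eq:FW}, Theorem \ref{thm:main} also rules out the one-parameter mixed bound $[w]_{A_2}^{1/2}([w]_{A_\infty}+[\sigma]_{A_\infty})^{1/2}$. As a complement, we use the reverse H\"older inequality to show that the Fujii--Wilson constants account for all of the excess.

\begin{theorem}\label{thm:mixed}
Let $w\in A_2$ and $\sigma=w^{-1}$. Then
\[
\|H\|_{L^2(w)}\le C[w]_{A_2}^{\frac12}\big([w]_{A_\infty}+[\sigma]_{A_\infty}\big)^{\frac12}\big([w]_{A_\infty}[\sigma]_{A_\infty}\big)^{\frac{d-1}2}.
\]
\end{theorem}

This is a short consequence of known one-parameter results. It refines the bound $[w]_{A_2}^d$ but does not lower that power.

\subsection{Outline}

Section \ref{sec:prelim} contains two transference lemmas and the building block of the construction. Both theorems are proved in Section \ref{sec:proofs}. The letters $c,C$ denote positive constants depending only on $d$ and $p$.

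\section{Preliminaries}\label{sec:prelim}

Let $\T=\R/2\pi\Z$. On every torus, integrals and the notation $|E|$ refer to the normalized Haar measure. Functions on $\T^d$ are also regarded as periodic functions on $\R^d$, so their averages over rectangles and their maximal functions are defined.

We work on the compact group $G_L=(\T^d)^L$. Its points are $(\theta_1,\dots,\theta_L)$, and we call $\theta_t=(\theta_{t,1},\dots,\theta_{t,d})$ the $t$-th \emph{block}.

\begin{definition}
A \emph{base set} of level $t\in\{1,\dots,L\}$ is a product
\[
U=\{(\theta_1,\dots,\theta_{t-1})\}\times R\times(\T^d)^{L-t},
\]
where $R$ is a rectangle. For continuous $\Phi$, the average $\av{\Phi}{U}$ is obtained by freezing the first $t-1$ blocks, averaging over $\theta_t\in R$, and integrating the remaining blocks. For a positive continuous function $W$ we set
\[
[W]_{A_p(G_L)}=\sup_U\av{W}{U}\av{W^{1-p'}}{U}^{p-1}.
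\]
\end{definition}

For an integer $n\ge2$, define the homomorphism $\Lambda_n:\R^d\to G_L$ by
\[
(\Lambda_nx)_{t,j}=\sum_{l=1}^dn^{\alpha_l(t,j)}x_l,\qquad
\alpha_l(t,j)=\begin{cases}(d+1)t+j,&j\ne l,\\ (d+1)(t+1),&j=l.\end{cases}
\]
For fixed $l$ the exponents are distinct, and those of a later block exceed those of an earlier one. The largest exponent in block $t$ is $\alpha_l(t,l)$. If $e_\kappa$ is the character of $G_L$ with frequency $\kappa\in(\Z^d)^L$, then
\begin{equation}\label{eq:freq}
e_\kappa(\Lambda_nx)=e^{i\xi(\kappa,n)\cdot x},\qquad
\xi_l(\kappa,n)=\sum_{t,j}\kappa_{t,j}\,n^{\alpha_l(t,j)}.
\end{equation}
For $\kappa\neq0$ and $n\to\infty$, each $\xi_l(\kappa,n)$ is asymptotic to its nonzero term with the largest exponent.

The first lemma says that, in the limit, the image of a rectangle is no worse than a base set. Its constant does not depend on $L$.

\begin{lemma}\label{lem:Ap}
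If $W$ is positive and continuous on $G_L$, then
\[
\limsup_{n\to\infty}\,[W\circ\Lambda_n]_{A_p}\le d^{dp}[W]_{A_p(G_L)}.
\]
\end{lemma}

\begin{proof}
Along a subsequence, choose rectangles $R_n$ whose $A_p$ products tend to the upper limit. Let $z_n$ be the center of $R_n$ and $2r_{n,1},\dots,2r_{n,d}$ its side lengths. Let $\mu_n$ be the image under $\Lambda_n$ of the normalized Lebesgue measure on $R_n$. With $\sinc s=(\sin s)/s$, we have
\[
\int e_\kappa\,d\mu_n=e_\kappa(\Lambda_nz_n)\prod_{l=1}^d\sinc\big(r_{n,l}\,\xi_l(\kappa,n)\big).
\]
Passing to a further subsequence, we may assume that $\Lambda_nz_n\to z\in G_L$ and that $r_{n,l}\,n^{\alpha_l(t,j)}\to\lambda_l(t,j)\in[0,\infty]$ for all $l,t,j$. Then
\begin{equation}\label{eq:order}
\lambda_l(t,j)>0\ \text{ and }\ \alpha_l(t',j')>\alpha_l(t,j)\quad\Longrightarrow\quad\lambda_l(t',j')=\infty.
\end{equation}
With the conventions $0\cdot\infty=0$ and $\sinc(\pm\infty)=0$, we claim that
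\[
\sinc\big(r_{n,l}\,\xi_l(\kappa,n)\big)\to\prod_{t,j}\sinc\big(\kappa_{t,j}\lambda_l(t,j)\big).
\]
This is trivial for $\kappa=0$. Otherwise, let $(t,j)$ maximize $\alpha_l$ subject to $\kappa_{t,j}\ne0$. The argument on the left tends to $\kappa_{t,j}\lambda_l(t,j)$. If this is infinite, the limit and the product both vanish. If it is finite, all the other factors equal $1$ by \eqref{eq:order}.

Hence $\mu_n$ converges weakly to a product measure $\mu=\bigotimes_{t,j}\nu_{t,j}$. Here $\nu_{t,j}$ is the translate by $z_{t,j}$ of the convolution of the $d$ uniform distributions on $[-\lambda_l(t,j),\lambda_l(t,j)]$, $1\le l\le d$. The values $\lambda=0$ and $\lambda=\infty$ stand for the point mass and the Haar measure.

Let $t$ be the first block in which some $\lambda_l(t,j)$ is positive, and put $t=L$ if there is none. In earlier blocks $\mu$ is a point mass. In later blocks it is the Haar measure, by \eqref{eq:order}. In block $t$ there are three possibilities for $\nu_{t,j}$:
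\begin{itemize}
\item It is the Haar measure, that is, the average over an interval of length $2\pi$.
\item It is a point mass, and so a limit of averages over intervals.
\item The sum $\lambda=\sum_l\lambda_l(t,j)$ is finite and positive. Then the convolution, taken on $\R$, is supported on an interval of length $2\lambda$ and has density at most $1/(2\max_l\lambda_l(t,j))\le d/(2\lambda)$. So $\nu_{t,j}$ is at most $d$ times the average over that interval.
\end{itemize}
It follows that
\[
\Big(\int W\,d\mu\Big)\Big(\int W^{1-p'}d\mu\Big)^{p-1}\le d^{dp}[W]_{A_p(G_L)}.
\]
By weak convergence, the left side is the upper limit in the statement.
\end{proof}

\begin{remark}
The terms with $l\ne j$ in the definition of $\Lambda_n$ are essential. Because of them, one long side of a rectangle is enough to average out all the later blocks, however short the other sides are.
\end{remark}

We next identify the operator that corresponds to $H$.

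\begin{definition}
A frequency $\kappa\ne0$ is \emph{admissible} if its last nonzero block $\kappa_t$ has no zero coordinate. For such $\kappa$ we put
\[
\mathcal He_\kappa=\prod_{j=1}^d(-i\sgn\kappa_{t,j})\,e_\kappa.
\]
A function in $L^2(G_L)$ is admissible if all the frequencies in its spectrum are. On these functions $\mathcal H$ extends to an $L^2$ isometry.
\end{definition}

\begin{lemma}\label{lem:op}
Let $V$ be positive and continuous on $G_L$, let $v_n=V\circ\Lambda_n$, and put
\[
K=\liminf_{n\to\infty}\|H\|_{L^{p'}(v_n)\to L^{p',\infty}(v_n)}.
\]
Then, for every bounded admissible $g$ and every measurable $S\subset G_L$,
\begin{equation}\label{eq:op}
\int_S|\mathcal Hg|\,V\le CK\,\|g\|_{L^{p'}(V)}\,V(S)^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
For $F\in L^1(\R^d)$ and continuous $\Phi$ on $G_L$ we have
\begin{equation}\label{eq:equi}
\int_{\R^d}F\cdot(\Phi\circ\Lambda_n)\,dx\to\int_{\R^d}F\,dx\int_{G_L}\Phi.
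\end{equation}
For characters this follows from \eqref{eq:freq} and the Riemann--Lebesgue lemma. The general case follows by uniform approximation.

Fix a Schwartz function $\eta$ with $\widehat\eta$ supported in $(-1,1)^d$ and $|\eta|\ge1$ on $[0,1]^d$. Suppose first that $g$ is an admissible trigonometric polynomial. Let $\kappa$ be one of its frequencies, with last nonzero block $\kappa_t$. For large $n$, the integer $\xi_l(\kappa,n)$ is nonzero and has the sign of $\kappa_{t,l}$. Therefore
\[
H\big(\eta\cdot(g\circ\Lambda_n)\big)=\eta\cdot(\mathcal Hg)\circ\Lambda_n.
\]
Writing $K_n$ for the weak norm in the statement, we get for $s>0$
\[
s^{p'}\int_{[0,1]^d}\big(V\chi_{\{|\mathcal Hg|>s\}}\big)\circ\Lambda_n\,dx
\le K_n^{p'}\int_{\R^d}|\eta|^{p'}\big(|g|^{p'}V\big)\circ\Lambda_n\,dx.
\]
The set $\{|\mathcal Hg|>s\}$ is open, so its indicator is an increasing limit of continuous functions. Thus \eqref{eq:equi} gives
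\[
s\,V(\{|\mathcal Hg|>s\})^{1/p'}\le K\|\eta\|_{p'}\|g\|_{L^{p'}(V)}.
\]
We obtain \eqref{eq:op} by integrating $\min\{V(S),V(\{|\mathcal Hg|>s\})\}$ over $s>0$.

For bounded $g$, apply this to the Fej\'er means of $g$. They are admissible and converge to $g$ in $L^2$ and in $L^{p'}$.
\end{proof}

We now construct the building block on $\T^d$. We write $\widetilde\psi$ for the function obtained from $\psi$ by taking the conjugate function in every variable.

\begin{lemma}\label{lem:block}
Let $N$ be sufficiently large and $\rho=e^{-N}$. On $\T^d$ there are a continuous function $a\ge1$, a closed set $E$, an open set $O\supset E$, and a bounded function $\psi$ vanishing on $O$, with the following properties.
\begin{enumerate}
\item[$(a)$] $Ma\le CN^da$ everywhere, and $Ma\le C$ on $O$.
\item[$(b)$] The number $\omega=1-|E|$ satisfies $c\rho N^{d-1}\le\omega\le C\rho N^{d-1}$, and $\int_{\T^d\setminus E}a\le C\omega$.
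\item[$(c)$] Every frequency of $\psi$ has all its coordinates odd, and
\[
\int_{\T^d}|\psi|^{p'}a^{1-p'}\le C\rho^{1-p'},\qquad\int_E\widetilde\psi\ge cN^{d-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$. On $\T$ consider
\[
u(s)=\frac1{\max\{|\sin s|,\rho\}},\qquad b(s)=\min\big\{1,(2-|\sin s|/\rho)_+\big\}.
\]
Then $\int_\T u\le CN$, $\int_\T b\le C\rho$ and $b\le2\rho u$.

Let $0\le f\le u$ be periodic and let $I\ni s$ be an interval of length $\ell$. If $\ell\le1/(2u(s))$, then $f\le2u(s)$ on $I$, because $1/u$ is $1$-Lipschitz. Otherwise
\[
\av{f}{I}\le\Big(1+\frac{2\pi}\ell\Big)\int_\T f\le Cu(s)\int_\T f.
\]
Taking $f=u$ and $f=b/(2\rho)$, we find that the one-dimensional maximal functions of $u$ and $b$ are at most $CNu$ and $C\rho u$, respectively.

For $y\in\T^d$ define
\[
m(y)=\rho\prod_{j=1}^du(y_j),\qquad a(y)=1+\rho^{1-d}\prod_{j=1}^db(y_j)+N^{-d}m(y).
\]
The middle term of $a$ is the bump, and $m$ stands in for its maximal function. Averages of tensor products over rectangles factor, so
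\begin{equation}\label{eq:Ma}
Ma\le1+Cm\le CN^da,\qquad\int_{\T^d}(a-1)\le C\rho.
\end{equation}
Put $P(y)=\prod_j\sin y_j$ and $O=\{|P|>\rho\}$. On $O$ we have $m\le\rho/|P|<1$, which proves $(a)$.

$(b)$. Define
\[
D=\{4\rho\le P<8\rho\},\qquad E=D\cup\{|P|\ge8\rho\}=\{P\ge4\rho\}\cup\{P\le-8\rho\}.
\]
Write $P'=\prod_{j<d}\sin y_j$. For fixed $y_1,\dots,y_{d-1}$, the set of $y_d$ with $|P|\le8\rho$ has measure at most
\[
C\min\{1,\rho/|P'|\}\le C\rho\prod_{j<d}u(y_j).
\]
Indeed, $\rho\prod_{j<d}u(y_j)$ equals $\rho/|P'|$ if $|\sin y_j|\ge\rho$ for all $j<d$, and it is at least $1$ otherwise. Integration gives $\omega\le C\rho N^{d-1}$.

If $y_j\in[\rho^{1/d},1]$ for all $j<d$, then $P'\ge c\rho^{(d-1)/d}\ge16\rho$. The set of $y_d$ with $y\in D$ then has measure at least $c\rho/P'$. Integration gives
\begin{equation}\label{eq:D}
|D|\ge c\rho N^{d-1}.
\end{equation}
The reflection of $D$ in the first variable is disjoint from $E$, so $\omega\ge|D|$. Finally, \eqref{eq:Ma} gives $\int_{\T^d\setminus E}a\le\omega+C\rho\le C\omega$.

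$(c)$. Let $\psi(y)=\prod_j\psi_0(y_j)$, where
\[
\psi_0(s)=\rho^{-1}\sgn(\cos s)\,\chi_{\{|\sin s|\le\rho\}}.
\]
Since $\psi_0(s+\pi)=-\psi_0(s)$, only odd frequencies occur. The support of $\psi$ has measure at most $C\rho^d$ and does not meet $O$. On it we have $|\psi|=\rho^{-d}$ and $a\ge\rho^{1-d}$. Hence
\[
\int|\psi|^{p'}a^{1-p'}\le C\rho^{d}\rho^{-dp'}\rho^{(d-1)(p'-1)}=C\rho^{1-p'}.
\]

The function $\psi_0$ is even, so $\widetilde\psi_0$ is odd. For $|\sin s|\ge4\rho$, the conjugate function formula and the identity $\cot\frac\tau2+\tan\frac\tau2=2/\sin\tau$ give
\[
\widetilde\psi_0(s)=\frac1{\pi\rho}\int_{-\arcsin\rho}^{\arcsin\rho}\frac{d\tau}{\sin(s-\tau)}.
\]
In this integral $|\sin(s-\tau)-\sin s|\le2\rho\le\frac12|\sin s|$. Thus $\widetilde\psi_0(s)\sin s\ge\frac4{3\pi}>\frac13$. On $D$ every factor of $P$ has modulus at least $4\rho$, so $\widetilde\psi\ge3^{-d}/P\ge c/\rho$ there.

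The set $\{|P|\ge8\rho\}$ is symmetric in $y_1$, and $\widetilde\psi$ is odd in $y_1$. By \eqref{eq:D} we conclude that
\[
\int_E\widetilde\psi=\int_D\widetilde\psi\ge cN^{d-1}.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We start with the lower bounds.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Step 1. We construct a weight on $G_L$. Take $a,E,O,\psi,\omega$ from Lemma \ref{lem:block} and put
\[
A=N^d,\qquad B=A^{\frac1{p-1}},\qquad\gamma=|E|=1-\omega,\qquad L=\lceil B/\omega\rceil.
\]
For large $N$ we have $B\ge2$ and $\gamma\ge\frac12$. Since $E$ is closed, there is a continuous $\varphi:\T^d\to[0,1]$ with $\varphi=1$ on $E$, $\varphi=0$ outside $O$, and
\begin{equation}\label{eq:phi}
\int_{\T^d}\varphi\le\gamma+\frac1L\le1-\frac\omega2.
\end{equation}

Let $W_0=1/A$. For $1\le k\le L$, write a point of $G_k$ as $(y,\theta')\in\T^d\times G_{k-1}$ and define
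\[
W_k(y,\theta')=a(y)^{1-\varphi(y)}\big(\gamma^{p-1}W_{k-1}(\theta')\big)^{\varphi(y)}.
\]
These functions are positive and continuous. The dual weights $V_k=W_k^{1-p'}$ satisfy $V_0=B$ and
\begin{equation}\label{eq:V}
V_k(y,\theta')=\big(a(y)^{1-p'}\big)^{1-\varphi(y)}\big(\gamma^{-1}V_{k-1}(\theta')\big)^{\varphi(y)}.
\end{equation}

Step 2. We claim that $[W_L]_{A_p(G_L)}\le CA$. Let $X_k=\int W_k$ and $Y_k=\int V_k$. The inequality between geometric and arithmetic means gives
\begin{equation}\label{eq:means}
\begin{aligned}
\int W_k(\cdot,\theta')\,d\theta'&\le(1-\varphi)a+\varphi X_{k-1},\\
\int V_k(\cdot,\theta')\,d\theta'&\le(1-\varphi)a^{1-p'}+\varphi\gamma^{-1}Y_{k-1}.
\end{aligned}
\end{equation}
We integrate in $y$, using \eqref{eq:phi}, Lemma \ref{lem:block}$(b)$ and $a\ge1$. This yields
\[
X_k\le C\omega+\Big(1-\frac\omega2\Big)X_{k-1},\qquad
Y_k\le\omega+\Big(1+\frac2L\Big)Y_{k-1}.
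\]
Since $X_0\le1$, $Y_0=B$ and $L\omega\le2B$, it follows that
\begin{equation}\label{eq:mass}
X_k\le C,\qquad Y_k\le e^2(B+L\omega)\le CB,\qquad0\le k\le L.
\end{equation}

Consider a base set $U=R\times G_{k-1}$ of level $1$ in $G_k$. If $R$ does not meet $O$, then $W_k=a$ on $U$, and Lemma \ref{lem:block}$(a)$ gives
\[
\av{W_k}{U}\av{V_k}{U}^{p-1}\le\frac{\av{a}{R}}{\inf_Ra}\le CA.
\]
If $R$ meets $O$, then $\av{a}{R}\le C$ by the same lemma. Now \eqref{eq:means} and \eqref{eq:mass} give $\av{W_k}{U}\le C$ and $\av{V_k}{U}\le CB$. The $A_p$ product is again at most $CB^{p-1}=CA$.

On a base set of higher level the variable $y$ is frozen. There $W_k$ is a constant multiple of $W_{k-1}^{\beta}$, with $\beta=\varphi(y)\in[0,1]$. By Jensen's inequality, the $A_p$ product is at most $[W_{k-1}]_{A_p(G_{k-1})}^\beta\le[W_{k-1}]_{A_p(G_{k-1})}$. Hence $[W_1]_{A_p(G_1)}\le CA$ and
\[
[W_k]_{A_p(G_k)}\le\max\big\{CA,[W_{k-1}]_{A_p(G_{k-1})}\big\},\qquad 2\le k\le L.
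\]
This proves the claim.

Step 3. We test \eqref{eq:op} with $V=V_L$, $S=E^L$ and
\[
g=\sum_{t=1}^Lg_t,\qquad g_t=\chi_E(\theta_1)\cdots\chi_E(\theta_{t-1})\,\psi(\theta_t).
\]
The functions $g_t$ have disjoint supports, because $\psi=0$ on $E$. Where $g_t\ne0$ we have $\varphi(\theta_1)=\dots=\varphi(\theta_{t-1})=1$ and $\varphi(\theta_t)=0$. There \eqref{eq:V} gives $V=\gamma^{1-t}a(\theta_t)^{1-p'}$. Since $|E|=\gamma$, we obtain
\[
\int|g|^{p'}V=L\int_{\T^d}|\psi|^{p'}a^{1-p'}\le CL\rho^{1-p'}.
\]

By Lemma \ref{lem:block}$(c)$, each $g_t$ is admissible, and
\[
\mathcal Hg_t=\chi_E(\theta_1)\cdots\chi_E(\theta_{t-1})\,\widetilde\psi(\theta_t).
\]
On $S$ we have $V=B\gamma^{-L}$. Hence $V(S)=B$, and
\[
\int_S(\mathcal Hg)\,V=\frac{BL}\gamma\int_E\widetilde\psi\ge cBLN^{d-1}.
\]
Lemma \ref{lem:block}$(b)$ gives $L\rho\ge cBN^{1-d}$. The constant $K$ of Lemma \ref{lem:op} therefore satisfies
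\[
K\ge\frac{cBLN^{d-1}}{(L\rho^{1-p'})^{1/p'}B^{1/p}}
=cB^{1/p'}(L\rho)^{1/p}N^{d-1}\ge cBN^{\frac{d-1}{p'}}.
\]

Step 4. We return to $\R^d$. Let $w=W_L\circ\Lambda_n$, so that $\sigma=V_L\circ\Lambda_n$. By Lemma \ref{lem:Ap} and the last two steps, for large $n$ we have $[w]_{A_p}\le C_0A$ with $C_0=C_0(d,p)$, and
\begin{equation}\label{eq:final}
\|H\|_{L^{p'}(\sigma)\to L^{p',\infty}(\sigma)}\ge cA^{\frac1{p-1}+\frac{d-1}{dp'}}.
\end{equation}
By duality $\|H\|_{L^p(w)}=\|H\|_{L^{p'}(\sigma)}$, and this dominates the weak norm. Choosing $N$ so that $C_0A=Q$ proves \eqref{eq:strong}.

For \eqref{eq:weak}, carry out the construction with $p'$ in place of $p$. It gives a weight $v$ with $[v]_{A_{p'}}\le CA$. Then $w_2=v^{1-p}$ satisfies $[w_2]_{A_p}=[v]_{A_{p'}}^{p-1}\le C_1A^{p-1}$, and \eqref{eq:final} reads
\[
\|H\|_{L^p(w_2)\to L^{p,\infty}(w_2)}\ge cA^{p-1+\frac{d-1}{dp}}.
\]
Choosing $N$ so that $C_1A^{p-1}=Q$ completes the proof.
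\end{proof}

We turn to the upper bound, which uses three known facts on the line. The first is the sharp reverse H\"older inequality \cite{HPR}, of which \cite{PR} gives the version for groups. For a weight $v\in A_\infty$ and any interval $J$,
\begin{equation}\label{eq:RHI}
\av{v^{1+\varepsilon}}{J}\le2\av{v}{J}^{1+\varepsilon},\qquad\varepsilon=\frac1{4[v]_{A_\infty}}.
\end{equation}

The second is the two-weight mixed bound for the Hilbert transform $H_\R$ on the line; see \cite{HP,HLa}, or combine \cite{Ler13} with \cite{HLi}. With $[v_1,v_2]=\sup_I\av{v_1}{I}\av{v_2}{I}$, it states that
\begin{equation}\label{eq:two}
|\langle H_\R f,g\rangle|^2\le C[v_1,v_2]\big([v_1]_{A_\infty}+[v_2]_{A_\infty}\big)\int\frac{|f|^2}{v_1}\int\frac{|g|^2}{v_2}.
\end{equation}

The third is Petermichl's formula \cite{Pet00,Hyt08}. Up to a constant, $H_\R$ is an average, over translated and dilated dyadic grids, of the shifts $h_I\mapsto h_{I_-}-h_{I_+}$. Here $h_I$ is the $L^2$-normalized Haar function and $I_\pm$ are the halves of $I$.

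We also need the dual form of an inequality of Wilson \cite{Wil}. We derive it from \eqref{eq:RHI} by the standard argument.

\begin{lemma}\label{lem:haar}
For any dyadic grid on $\R$ and any weight $v\in A_\infty$,
\[
\sum_I\frac{|\langle f,h_I\rangle|^2}{\av{v}{I}}\le C[v]_{A_\infty}\int_\R\frac{|f|^2}v.
\]
\end{lemma}

\begin{proof}
Write $v_I=\av{v}{I}$ and $q_I=\av{f}{I}/v_I$. Then
\[
\av{f}{I_+}-\av{f}{I_-}=v_{I_+}(q_{I_+}-q_I)-v_{I_-}(q_{I_-}-q_I)+q_I(v_{I_+}-v_{I_-}).
\]
Since $v_{I_\pm}\le2v_I$, we get
\[
\frac{|\langle f,h_I\rangle|^2}{v_I}\le C\sum_\pm v(I_\pm)|q_{I_\pm}-q_I|^2+C|q_I|^2\tau_I,
\qquad\tau_I=\frac{|I|(v_{I_+}-v_{I_-})^2}{v_I}.
\]
The first terms add up to at most $C\|f/v\|_{L^2(v)}^2$, by the orthogonality of martingale differences in $L^2(v)$.

The second derivative of $s\log s$ is at least $1/(2v_I)$ on $(0,2v_I]$. Telescoping, and then using Jensen's inequality and \eqref{eq:RHI}, we obtain
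\[
\sum_{I\subset J}\tau_I\le C\int_Jv\log\frac v{v_J}
\le\frac{Cv(J)}\varepsilon\log\frac{\av{v^{1+\varepsilon}}{J}}{v_J^{1+\varepsilon}}\le C[v]_{A_\infty}v(J).
\]
The dyadic Carleson embedding theorem in $L^2(v)$ now bounds $\sum_I|q_I|^2\tau_I$ as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Average a weight $v$ over a rectangle in all the variables but one. The resulting weight on the line has Fujii--Wilson constant at most $[v]_{A_\infty}$, since its local maximal function is dominated by that of $v$. The same holds almost everywhere if some of those variables are frozen instead of averaged. This follows from Lebesgue's differentiation theorem and Fatou's lemma, computing the maximal function with rational intervals.

Let $f,g$ be bounded and compactly supported, and fix dyadic grids in the first $d-1$ variables. For a dyadic rectangle $R\subset\R^{d-1}$, let $h_R$ be the tensor Haar function, and put
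\[
f^R(s)=\langle f(\cdot,s),h_R\rangle,\qquad\sigma_R(s)=\av{\sigma(\cdot,s)}{R}.
\]
Define $g^R$ and $w_R$ in the same way. Applying Lemma \ref{lem:haar} in each of the $d-1$ variables gives
\begin{equation}\label{eq:iter}
\begin{aligned}
\sum_R\int_\R\frac{|f^R|^2}{\sigma_R}&\le C[\sigma]_{A_\infty}^{d-1}\|f\|_{L^2(w)}^2,\\
\sum_R\int_\R\frac{|g^R|^2}{w_R}&\le C[w]_{A_\infty}^{d-1}\|g\|_{L^2(\sigma)}^2.
\end{aligned}
\end{equation}

By Petermichl's formula, $|\langle Hf,g\rangle|$ is at most a constant times the supremum over the grids of
\[
\sum_R\sum_{R'}|\langle H_\R f^R,g^{R'}\rangle|.
\]
Here $R'$ runs over the $2^{d-1}$ rectangles obtained by halving every side of $R$. We have $[\sigma_R,w_{R'}]\le2^{d-1}[w]_{A_2}$. Apply \eqref{eq:two} to each term with $v_1=\sigma_R$ and $v_2=w_{R'}$. The Cauchy--Schwarz inequality and \eqref{eq:iter} then give the stated bound.
\end{proof}

\end{document}
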